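\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Positivity and the set of nonnegative solutions for an indefinite sublinear Dirichlet problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $-\Delta u=a(x)u^{q}$ in a bounded smooth domain of $\R^N$, with zero boundary values and an arbitrary weight $a\in L^r$, $r>N$. For every $q<1$, sublinear or singular, we give a necessary and sufficient condition for the existence of a positive solution. It consists of linear integral inequalities for $a$, and comes from a formula for the maximal solution. For $0<q<1$ we determine all nonnegative solutions. They lie on disjoint curves and are indexed by a family of subsets of $\{a>0\}$, which is closed under intersections and decreases with $q$. If $N\geq3$, every finite decreasing chain of such families occurs, already for weights with values $\pm1$. In particular, every nontrivial finite lattice is the set of nonnegative solutions of one of these problems. If $N\le2$, some families are excluded by a topological obstruction.
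\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N$, $N\geq1$, be a bounded smooth domain. This article deals with the problem
\[
\begin{cases}
-\Delta u=a(x)u^{q} & \mbox{ in }\Omega,\\
u=0 & \mbox{ on }\partial\Omega,
\end{cases}
\leqno{(P_{a,q})}
\]
where $q<1$. Our only standing assumption is that $a\in L^r(\Omega)$ with $N<r<\infty$.

For $0<q<1$, a \textit{nonnegative solution} is a function $u\geq0$ in
\[
W_D^{2,r}(\Omega):=\{u\in W^{2,r}(\Omega):u=0\text{ on }\partial\Omega\}
\]
that satisfies the equation a.e. It is \textit{positive} if $u>0$ in $\Omega$. For $q\le0$, a \textit{positive solution} is a function $u\in W^{2,r}_{\rm loc}(\Omega)\cap C(\overline\Omega)$ that is positive in $\Omega$ and satisfies $(P_{a,q})$. We write $\cS:=(-\Delta)^{-1}:L^r(\Omega)\to W^{2,r}_D(\Omega)$.

When $a$ changes sign and $0<q<1$, solutions may have dead cores, and several nontrivial ones may coexist. This leads to two basic questions, see the survey \cite{survey}. For which $a$ and $q$ is there a positive solution? What can the set of all nonnegative solutions look like?

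The known answers to the first question are one-sided. For $0<q<1$, the condition $\cS(a)>0$ is sufficient \cite{HMV,curve} but not necessary \cite{nodea}. Other conditions, either sufficient or necessary, are given in \cite{nodea,ans}. Kaufmann, Ramos Quoirin and Umezu \cite{krqu,curve} obtained positivity for $q$ near $1$, and showed that the ground states form a continuous curve. For $q<0$, the condition $\cS(a)>0$ becomes necessary. Sufficient conditions in this range appear in \cite{jmaa} and, for small $|q|$ and weights that decay at $\partial\Omega$, in \cite{curve}.

As for the second question, there is at most one positive solution \cite{DS}. When $\{a>0\}$ has finitely many smooth components, Bandle, Pozio and Tesei \cite{BPT} sorted the solutions according to the components on which they are positive, and proved uniqueness within each class. Uniqueness of the solution positive on all of $\{a>0\}$ was studied further in \cite{quasi}. Recently, Clapp, Salda\~na and Schiera \cite{CSS} examined how uniqueness and multiplicity depend on the shape of $A$ for the weight $2\chi_A-1$ in $\R^N$. To our knowledge, it has not been determined which collections of classes can be nonempty.

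We answer both questions by means of a class of test functions that does not depend on $a$. Set
\[
\kappa=\kappa(q):=\frac{q}{1-q},\qquad \cT_q(w):=-\Delta(w^2)-4\kappa|\nabla w|^2 .
\]
Given a finite Borel measure $\mu\geq0$ on $\Omega$, let $\cH_q(\mu)$ be the set of all $0\le\varphi\in L^{r'}(\Omega)$ such that
\begin{align}
\int_\Omega\varphi\,\cT_q(w)&\le\int_\Omega w^2\,d\mu\quad\text{for all }w\in C^\infty(\overline\Omega),&&\text{if }0<q<1,\label{H+}\\
\int_\Omega\varphi\,\cT_q(w)&\geq\int_\Omega w^2\,d\mu\quad\text{for all }w\in C_c^\infty(\Omega),&&\text{if }q<0.\label{H-}
\end{align}
These are Hardy inequalities with weight $\varphi$. For instance, if $\varphi\in C_c^2(\Omega)$, then \eqref{H+} reads $\int_\Omega(-\Delta\varphi)w^2\le4\kappa\int_\Omega\varphi|\nabla w|^2+\int_\Omega w^2d\mu$. For $x\in\Omega$ we define
\[
V_q(a)(x):=
\begin{cases}
\sup\left\{\int_\Omega a\varphi:\varphi\in\cH_q(\delta_x)\right\} & \text{if }0<q<1,\\[2pt]
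\inf\left\{\int_\Omega a\varphi:\varphi\in\cH_q(\delta_x)\right\} & \text{if }q<0.
\end{cases}
\]
Our first result is a nonlinear version of Green's representation formula.

\begin{theorem}\label{t1}\strut
\begin{enumerate}
\item Let $0<q<1$. Then $(P_{a,q})$ has a maximal nonnegative solution, given by
\begin{equation}
U_q(a)=\big[(1-q)V_q(a)\big]^{\frac1{1-q}}.\label{green}
\end{equation}
Thus $(P_{a,q})$ has a positive solution if and only if for every $x\in\Omega$ there is $\varphi\in\cH_q(\delta_x)$ with $\int_\Omega a\varphi>0$.

\item Let $q<0$. Then $(P_{a,q})$ has a positive solution if and only if $\inf_KV_q(a)>0$ for every compact $K\subset\Omega$. In this case \eqref{green} is its maximal positive solution.
\end{enumerate}
\end{theorem}

For $0\le\varphi\in L^{r'}(\Omega)$, let $\Lambda_x(\varphi)\in[0,\infty]$ be the infimum of the numbers $\kappa>0$ for which \eqref{H+} holds with $\mu=\delta_x$.

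\begin{corollary}\label{cor}\strut
\begin{enumerate}
\item If $a^+\not\equiv0$, there is $q_*\in[-\infty,1)$ such that $(P_{a,q})$ has a positive solution for $q_*<q<1$ and none for $q<q_*$. Moreover,
\[
\kappa\big(\max\{q_*,0\}\big)=\sup_{x\in\Omega}\ \inf\Big\{\Lambda_x(\varphi):0\le\varphi\in L^{r'}(\Omega),\ \int_\Omega a\varphi>0\Big\}.
\]

\item For $0<q<1$, the weights $a$ such that $U_q(a)$ vanishes on a given set form a closed convex cone. For $q<0$, the weights that admit a positive solution form a convex cone.

\item Let $q<0$, and let $a_1,a_2\in L^r(\Omega)$ be nonnegative and nontrivial. Then $(P_{a_1-\lambda a_2,q})$ has a positive solution for $\lambda<\lambda^*$ and none for $\lambda>\lambda^*$, where
\[
\lambda^*:=\inf\Big\{\int_\Omega a_1\varphi:\varphi\in\cH_q(0),\ \int_\Omega a_2\varphi=1\Big\}.
\]
\end{enumerate}
\end{corollary}

We turn to the second question, so let $0<q<1$. Put $\Omega^+:=\{a>0\}$, and identify sets that differ by a null set. A measurable set $E\subset\Omega^+$ is \textit{$q$-admissible} if $\{u>0\}\cap\Omega^+=E$ for some nonnegative solution $u$ of $(P_{a,q})$. We set $a_E:=a^+\chi_E-a^-$.

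\begin{theorem}\label{t2}\strut
\begin{enumerate}
\item $E$ is $q$-admissible if and only if
\[
\int_\Omega a_E\,\varphi\le0\quad\text{for all }\varphi\in\cH_q(\chi_{\Omega^+\setminus E}\,dx).
\]
The map $E\mapsto U_q(a_E)$ is an order isomorphism from the $q$-admissible sets onto the nonnegative solutions of $(P_{a,q})$.

\item For each $E$ there is $q_E\in[0,1]$ such that $E$ is $q$-admissible if and only if $q\le q_E$. Hence the set of nonnegative solutions in $(0,1)\times W^{2,r}_D(\Omega)$ is the disjoint union of the continuous curves
\[
\{(q,U_q(a_E)):q\in(0,1),\ q\le q_E\}.
\]

\item $q_E=1$ if and only if $E\in\{\emptyset,\Omega^+\}$, and $q_{E\cap E'}\geq\min\{q_E,q_{E'}\}$.
\end{enumerate}
\end{theorem}

Suppose that $\Omega^+$ is open, with components $A_1,\dots,A_n$, and write $[n]:=\{1,\dots,n\}$. A nonnegative solution is superharmonic in each $A_i$, hence positive or identically zero there. So the solutions correspond to the members of
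\[
\cF_q(a):=\Big\{K\subset[n]:\ \textstyle\bigcup_{i\in K}A_i\text{ is $q$-admissible}\Big\}.
\]
A \textit{closure family} on $[n]$ is a family of subsets that contains $\emptyset$ and $[n]$ and is closed under intersections. By Theorem \ref{t2}, the $\cF_q(a)$ are closure families, and they decrease with $q$. From dimension three on, there is no other combinatorial restriction.

\begin{theorem}\label{t3}\strut
\begin{enumerate}
\item Let $N\geq3$, $n\geq1$ and $q_0\in(0,1)$. There is $\delta\in(0,1-q_0)$ with the following property. Given closure families $\cF_1\supset\dots\supset\cF_m$ on $[n]$ and exponents $q_0\le q_1<\dots<q_m\le q_0+\delta$, there is a smooth open set $A\Subset\Omega$ with $n$ components such that $a=2\chi_A-1$ satisfies
\[
\cF_{q_l}(a)=\cF_l\qquad\text{for }l=1,\dots,m.
\]
In particular, for any $\Omega$ and any $q\in(0,1)$, every finite lattice with at least two elements is isomorphic to the ordered set of nonnegative solutions of $(P_{a,q})$, for some such $a$.

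\item Let $N\le2$. There is a closure family on $[15]$ that is not of the form $\cF_q(a)$ for any $\Omega$, $a$ and $q$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem}\strut
\begin{enumerate}
\item The Green function $G_x$, defined by $\int_\Omega fG_x=\cS(f)(x)$, belongs to $\cH_q(\delta_x)$ for all $q$. Indeed, $\cS(-\Delta(w^2))\le w^2$, with equality if $w$ has compact support. Thus
\begin{equation}
V_q(a)\le\cS(a)\le V_p(a)\qquad\text{for }q<0<p<1.\label{order}
\end{equation}
This single test function accounts for the conditions on $\cS(a)$ recalled above. It also corresponds to the pointwise estimates of Brezis and Kamin \cite{BK} and of Grigor'yan and Verbitsky \cite{GV}, which \eqref{green} turns into equalities.

\item Other test functions give other explicit conditions. Let $N\geq3$, $q<0$, $x_0\in\R^N$ and $0\le\theta\le|q|(N-2)$. The classical inequality
\[
\int|x-x_0|^\theta|\nabla w|^2\geq\frac{(N-2+\theta)^2}{4}\int|x-x_0|^{\theta-2}w^2
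\]
shows that $|x-x_0|^\theta\in\cH_q(0)$. By \eqref{minf} below, $\int_\Omega a|x-x_0|^\theta\geq0$ is therefore necessary for solvability.

\item We do not know whether the exponents in Theorem \ref{t3} (i) may be far apart, nor exactly which closure families occur when $N=2$.
\end{enumerate}
\end{remark}

The change of variables $u\mapsto u^{1-q}$ used below is classical, cf.\ \cite{Sp,BPT,BK,GV}. What we exploit is that the resulting operator is an envelope of linear ones, as in Holland's formula for the principal eigenvalue \cite{Ho}. For Theorem \ref{t3} (i) we build clusters of balls whose solution reaches a given point only when it is positive on every ball, and we join these clusters by thin tubes.

Section \ref{sec:m} treats the maximal solution. The representation formula is proved in Section \ref{sec:d1} for $0<q<1$, and in Section \ref{sec:d2} for $q<0$. Section \ref{sec:p} contains the construction of weights, the planar obstruction and the proofs of the results above.

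\subsubsection*{Notation}
\begin{itemize}
\setlength{\itemsep}{0cm}
\item $f^\pm:=\max\{\pm f,0\}$, $r':=r/(r-1)$, and $\delta_x$ is the Dirac mass at $x$.
\item A subsolution (supersolution) in a bounded open set $G$ is a nonnegative $u\in H^1(G)\cap C(\overline G)$ with $-\Delta u\le au^q$ (respectively $\geq$) in the weak sense.
\item For $z>0$ we set $F_q(z):=-\Delta z-\kappa|\nabla z|^2/z=\cT_q(\sqrt z)$. Then
\begin{equation}
F_q\Big(\frac{u^{1-q}}{1-q}\Big)=-u^{-q}\Delta u\qquad\text{wherever }u>0.\label{cv}
\end{equation}
\end{itemize}

\section{The maximal solution}\label{sec:m}

In this section $0<q<1$. We start with a comparison principle, obtained by a variant of the arguments in \cite{BO,BF}.

\begin{lemma}\label{comp}
Let $G$ be a bounded open set and $a\in L^r(G)$. Let $u$ be a subsolution and $w$ a supersolution in $G$, with $u\le w$ on $\partial G$. If $a^+u=0$ a.e.\ in $\{w=0\}$, then $u\le w$ in $G$.
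\end{lemma}

\textit{Proof.} Put $u_\varepsilon:=u+\varepsilon$, $w_\varepsilon:=w+\varepsilon$ and $\zeta:=(u_\varepsilon^{1+q}-w_\varepsilon^{1+q})^+\in H_0^1(G)\cap L^\infty(G)$. Test the two inequalities with $\zeta u_\varepsilon^{-q}$ and $\zeta w_\varepsilon^{-q}$, and subtract. This gives
\begin{equation}
\int_{\{u>w\}}Q_{u_\varepsilon/w_\varepsilon}(\nabla u,\nabla w)\le\int_Ga\zeta\Big(\frac{u^q}{u_\varepsilon^q}-\frac{w^q}{w_\varepsilon^q}\Big),\label{pic}
\end{equation}
where
\[
Q_t(\xi,\eta):=(1+qt^{-1-q})|\xi|^2+(1+qt^{1+q})|\eta|^2-(1+q)(t^q+t^{-q})\,\xi\cdot\eta .
\]
For $t=e^s>1$, the determinant of the associated $2\times2$ matrix is
\[
4q\sinh^2\frac{(1+q)s}{2}-(1+q)^2\sinh^2(qs).
\]
It is positive, because $\sinh\frac{(1+q)s}2\geq\frac{1+q}{2q}\sinh(qs)$. So $Q_t$ is positive definite.

As $\varepsilon\to0$, the right-hand side of \eqref{pic} tends to $\int_{\{w=0\}}au^{1+q}\le0$. By Fatou's lemma, $\nabla u=\nabla w=0$ a.e.\ in $\{u>w>0\}$. The same holds in $\{u>w=0\}$, since there $\nabla w=0$ a.e.\ and $Q_t(\xi,0)\geq|\xi|^2$. Hence $\nabla(u-w)^+=0$, and $u\le w$. $\blacksquare$
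\medskip

We shall use the following fact. Let $0\le u\in C^1(\overline\Omega)$ belong to $W^{2,r}_{\rm loc}(\{u>0\})$ and satisfy $-\Delta u\le au^q$ a.e.\ in $\{u>0\}$. Then $u$ is a subsolution in $\Omega$. To see this, test with $\eta\min\{1,(u-\varepsilon)^+/\varepsilon\}$, where $0\le\eta\in C_c^\infty(\Omega)$, and let $\varepsilon\to0$.

In particular, let $B\Subset\Omega$ be a ball, and let $\cS_B(a)$ solve $-\Delta\phi=a$ in $B$, with $\phi=0$ outside $B$. By \eqref{cv},
\begin{equation}
\underline u_B:=\big[(1-q)\cS_B(a)^+\big]^{\frac1{1-q}}\quad\text{is a subsolution in }\Omega.\label{ball}
\end{equation}

\begin{proposition}\label{max}
$(P_{a,q})$ has exactly one nonnegative solution $U_q(a)$ that is positive a.e.\ in $\Omega^+$. In addition:
\begin{enumerate}
\item $U_q(a)\geq u$ for every subsolution $u$ vanishing on $\partial\Omega$. Hence $U_q(a)$ is the maximal nonnegative solution, and it is nondecreasing in $a$.
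\item If $q<p<1$ and $v:=U_q(a)^{1-q}/(1-q)$, then $[(1-p)v]^{1/(1-p)}$ is a subsolution of $(P_{a,p})$. Hence $\{U_q(a)>0\}\subset\{U_p(a)>0\}$.
\item $(q,a)\mapsto U_q(a)$ is continuous from $(0,1)\times L^r(\Omega)$ to $W^{2,r}_D(\Omega)$.
\item If $a^+\not\equiv0$, then $U_q(a)>0$ in $\Omega$ for $q$ close to $1$.
\end{enumerate}
\end{proposition}

\textit{Proof.} The function $\overline u:=k(1+\cS(a^+))$ is a positive supersolution if $k^{1-q}\geq\|1+\cS(a^+)\|_\infty^q$. By Lemma \ref{comp}, it lies above every subsolution $\underline u$ vanishing on $\partial\Omega$. The sub-supersolutions method then gives a solution between $\underline u$ and $\overline u$.

For a.e.\ $x_0\in\Omega^+$ we have $a(x_0+\rho\,\cdot)\to a(x_0)>0$ in $L^r(B_1)$ as $\rho\to0$. Consequently,
\[
\rho^{-2}\cS_{B_\rho(x_0)}(a)(x_0+\rho y)\to a(x_0)\frac{1-|y|^2}{2N}\quad\text{in }C^1(\overline{B_1}).
\]
So $\cS_B(a)>0$ in $B$ for all small balls $B$ centered at $x_0$. By Vitali's theorem, countably many disjoint balls $D_i$ of this kind cover almost all of $\Omega^+$. The finite sums of the $\underline u_{D_i}$ are subsolutions. The corresponding solutions lie below $\overline u$, so they are bounded in $W^{2,r}(\Omega)$. A subsequence converges in $C^1(\overline\Omega)$ to a solution $U_q(a)$ that is positive in every $D_i$. Uniqueness and (i) follow from Lemma \ref{comp}.

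(ii) The function in question is a multiple of $U_q(a)^{(1-q)/(1-p)}\in C^1(\overline\Omega)$, and $F_p(v)\le F_q(v)=a$ in $\{v>0\}$.

(iii) Let $(q_j,a_j)\to(q,a)$. The bound by $\overline u$ is uniform, so a subsequence of $U_{q_j}(a_j)$ converges in $C^1(\overline\Omega)$ to a solution $u$ of $(P_{a,q})$. By the equation, it converges in $W^{2,r}(\Omega)$. From (i) and \eqref{ball}, applied to $(q_j,a_j)$, we get $u\geq\underline u_{D_i}$ for all $i$. Thus $u=U_q(a)$.

(iv) We adapt the continuity argument of \cite{krqu}. Let $q_j\to1$, $M_j:=\|U_{q_j}(a)\|_\infty$ and $w_j:=U_{q_j}(a)/M_j$. Then $-\Delta w_j=\lambda_jaw_j^{q_j}$ with $\lambda_j:=M_j^{q_j-1}$. Fix $\psi\in C_c^\infty(\Omega)$ with $\int_\Omega a\psi^2>0$. Test with $\psi^2(w_j+\varepsilon)^{-q_j}$, use Young's inequality and let $\varepsilon\to0$. Since $a\le0$ a.e.\ in $\{w_j=0\}$, we find
\[
\lambda_j\int_\Omega a\psi^2\le\lambda_j\int_{\{w_j>0\}}a\psi^2\le\frac1{q_j}\int_\Omega|\nabla\psi|^2 .
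\]
So, along a subsequence, $\lambda_j\to\lambda$ and $w_j\to w$ in $C^1(\overline\Omega)$, where $-\Delta w=\lambda aw$ and $0\le w\not\equiv0$. The strong maximum principle and Hopf's lemma hold for potentials in $L^r$, $r>N$. Hence $w>0$ in $\Omega$ and $\partial_\nu w<0$ on $\partial\Omega$. It follows that $w_j>0$ in $\Omega$ for large $j$, and we conclude by (ii). $\blacksquare$

\section{A duality approach I}\label{sec:d1}

We still assume $0<q<1$, so that $\kappa>0$. Given a smooth open set $D\Subset\Omega$ and $b\in C(\overline D;\R^N)$, let
\[
L_b:=-\Delta-2\kappa\,b\cdot\nabla+\kappa|b|^2 .
\]
We denote by $\cS_{D,b}(f)$ the solution of $L_b\phi=f$ in $D$, $\phi=0$ on $\partial D$, extended by zero. The zero order coefficient is nonnegative. Thus $L_b$ satisfies the maximum principle, and $\cS_{D,b}:L^r(\Omega)\to C(\overline\Omega)$ is well defined, bounded and positive \cite[Theorems 9.1 and 9.15]{GT}.

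\begin{proposition}\label{sup}
Let $v:=U_q(a)^{1-q}/(1-q)$. For every finite measure $\mu\geq0$ on $\Omega$,
\[
\int_\Omega v\,d\mu=\sup_{\varphi\in\cH_q(\mu)}\int_\Omega a\varphi=\sup_{D,b}\int_\Omega\cS_{D,b}(a)\,d\mu .
\]
\end{proposition}

\textit{Proof.} We show that each of the three quantities is at least the next one, in cyclic order. Write $U:=U_q(a)$.

Let $\varphi\in\cH_q(\mu)$. Since $\cT_q:W^{2,r}(\Omega)\to L^r(\Omega)$ is continuous, \eqref{H+} holds for all $w\in W^{2,r}(\Omega)$. Take $w>0$ with $w^2=(U+\varepsilon)^{1-q}/(1-q)$. By \eqref{cv}, $\cT_q(w)=aU^q/(U+\varepsilon)^q$. Letting $\varepsilon\to0$, and recalling that $a\le0$ a.e.\ in $\{U=0\}$, we obtain
\[
\int_\Omega a\varphi\le\int_{\{U>0\}}a\varphi\le\int_\Omega v\,d\mu .
\]

Next, fix $D$ and $b$. There is $0\le\varphi\in L^{r'}(\Omega)$ such that $\int_\Omega f\varphi=\int_\Omega\cS_{D,b}(f)\,d\mu$ for all $f\in L^r(\Omega)$. For $w\in C^\infty(\overline\Omega)$ we have
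\[
L_b(w^2)-\cT_q(w)=\kappa|2\nabla w-wb|^2\geq0\quad\text{in }D.
\]
The maximum principle gives $\cS_{D,b}(\cT_q(w))\le w^2$. Therefore $\varphi\in\cH_q(\mu)$, which proves the second inequality.

Finally, given $\varepsilon>0$, choose $D$ with $\{v\geq\varepsilon\}\subset D\Subset\{v>0\}$, and let $b:=\nabla v/v$. Then $L_b(v-\varepsilon)\le L_bv=F_q(v)=a$ in $D$, while $v-\varepsilon\le0$ outside $D$. Hence $\cS_{D,b}(a)\geq v-\varepsilon$ in $\Omega$. We integrate and let $\varepsilon\to0$. $\blacksquare$

\section{A duality approach II}\label{sec:d2}

Now let $q<0$, so that $\kappa<0$. By mollification, \eqref{H-} extends to all $w\in W^{2,r}(\Omega)$ with compact support. We write $V:=V_q(a)$.

\begin{lemma}\label{easy}
Let $u\in W^{2,r}_{\rm loc}(\Omega)\cap C(\overline\Omega)$ be positive in $\Omega$, vanish on $\partial\Omega$ and satisfy $-\Delta u\le au^q$. Then $u^{1-q}/(1-q)\le V$.
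\end{lemma}

\textit{Proof.} Fix a smooth convex function $\Theta$ with $\Theta=0$ on $(-\infty,1]$, $\Theta(t)=e^{-1/(t-1)}$ for $t>1$ close to $1$, and $\Theta'=1$ near $+\infty$. All positive powers of $\Theta$ are smooth. Put $u_\varepsilon:=\varepsilon\Theta(u/\varepsilon)\le u$ and $w:=(u_\varepsilon^{1-q}/(1-q))^{1/2}$. Then $w\in W^{2,r}(\Omega)$ has compact support. By \eqref{cv} and convexity,
\[
\cT_q(w)\le a\,\Theta'(u/\varepsilon)\,(u_\varepsilon/u)^{|q|}\quad\text{a.e.\ in }\Omega,
\]
both sides being zero in $\{u\le\varepsilon\}$. The factor multiplying $a$ lies in $[0,1]$ and tends to $1$ as $\varepsilon\to0$. So \eqref{H-} gives $u(x)^{1-q}/(1-q)\le\int_\Omega a\varphi$ for every $\varphi\in\cH_q(\delta_x)$. $\blacksquare$
\medskip

If $\varphi\in\cH_q(0)$, then $G_x+t\varphi\in\cH_q(\delta_x)$ for all $t>0$. Hence
\begin{equation}
\int_\Omega a\varphi<0\ \text{ for some }\varphi\in\cH_q(0)\quad\Longrightarrow\quad V\equiv-\infty.\label{minf}
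\end{equation}

\begin{lemma}\label{HB}
Let $x\in\Omega$ with $V(x)>-\infty$, and let $\varepsilon>0$. There is $z\in W^{2,r}(\Omega)$, positive on $\overline\Omega$, such that $F_q(z)\le a$ in $\Omega$, $z=\varepsilon$ on $\partial\Omega$ and $z(x)\geq V(x)$.
\end{lemma}

\textit{Proof.} By \eqref{order}, $V(x)$ is finite. Let $\mathcal C\subset L^r(\Omega)\times\R$ be the convex cone of all pairs $(f,t)$ such that
\[
f\geq\sum_i\cT_q(w_i),\qquad t\le\sum_iw_i(x)^2
\]
for some finite family $w_i\in C_c^\infty(\Omega)$. We claim that $(a,V(x))\in\overline{\mathcal C}$. If not, the Hahn--Banach theorem gives $\varphi\in L^{r'}(\Omega)$ and $s\in\R$ such that
\[
\int_\Omega f\varphi\geq st\ \text{ for all }(f,t)\in\mathcal C,\qquad\int_\Omega a\varphi<sV(x).
\]
The first condition implies $\varphi\geq0$, $s\geq0$ and $\varphi\in\cH_q(s\delta_x)$. The second one then contradicts the definition of $V(x)$ if $s>0$, and \eqref{minf} if $s=0$. This proves the claim.

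Take $(f_j,t_j)\in\mathcal C$ converging to $(a,V(x))$, with associated families $w_{ij}$. Let $c:=[(1-q)\varepsilon]^{1/(1-q)}$. For large $j$, the compact map $u\mapsto c+\cS((a-f_j)u^q)$ sends $\{u\in C(\overline\Omega):\|u-c\|_\infty\le c/2\}$ into itself. It has a fixed point $u_j$, and $u_j\to c$ uniformly. So $\zeta_j:=u_j^{1-q}/(1-q)$ satisfies $F_q(\zeta_j)=a-f_j$, equals $\varepsilon$ on $\partial\Omega$, and tends uniformly to $\varepsilon$.

Set $z:=\zeta_j+\sum_iw_{ij}^2$. By the Cauchy--Schwarz inequality,
\[
\frac{|\nabla z|^2}{z}\le\frac{|\nabla\zeta_j|^2}{\zeta_j}+4\sum_i|\nabla w_{ij}|^2 .
\]
As $\kappa<0$, this gives $F_q(z)\le F_q(\zeta_j)+\sum_i\cT_q(w_{ij})\le a$. Finally, $z(x)\geq\zeta_j(x)+t_j\geq V(x)$ for large $j$. $\blacksquare$

\begin{proposition}\label{inf}
If $\inf_KV>0$ for every compact $K\subset\Omega$, then $[(1-q)V]^{1/(1-q)}$ is a positive solution of $(P_{a,q})$.
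\end{proposition}

\textit{Proof.} Fix $\varepsilon>0$, let $c$ be as above, and consider
\begin{equation}
-\Delta u=au^q\ \text{ in }\Omega,\qquad u=c\ \text{ on }\partial\Omega.\label{lift}
\end{equation}
Let $\underline u$ be a subsolution that is positive on $\overline\Omega$ and equals $c$ on $\partial\Omega$. By Schauder's theorem, $u\mapsto c+\cS(a\max\{u,\underline u\}^q)$ has a fixed point $u$. Testing with $(\underline u-u)^+$ shows that $u\geq\underline u$, so $u$ solves \eqref{lift}. Moreover, $v:=u^{1-q}/(1-q)$ satisfies $-\Delta v\le F_q(v)=a$, whence $v\le\varepsilon+\cS(a)$.

Choose points $x_k$ such that the pairs $(x_k,V(x_k))$ are dense in the graph of $V$. Lemma \ref{HB} at $x_k$ yields a subsolution $\underline u_k=[(1-q)z_k]^{1/(1-q)}$. By Kato's inequality, the maximum of two subsolutions in $W^{2,r}(\Omega)$ is a subsolution. So we find solutions of \eqref{lift} with $u_1\geq\underline u_1$ and $u_k\geq\max\{u_{k-1},\underline u_k\}$. They are bounded above and away from zero, and therefore converge to a solution $u_\varepsilon$ of \eqref{lift}. Since $u_\varepsilon$ is continuous, the choice of the $x_k$ gives
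\[
V\le\frac{u_\varepsilon^{1-q}}{1-q}\le\varepsilon+\cS(a)\quad\text{in }\Omega.
\]
By the hypothesis and interior estimates, a sequence $u_{\varepsilon_j}$ with $\varepsilon_j\to0$ converges locally uniformly to some $u\in W^{2,r}_{\rm loc}(\Omega)$ solving the equation. We have $0<V\le u^{1-q}/(1-q)\le\cS(a)$, so $u$ vanishes continuously on $\partial\Omega$. Lemma \ref{easy} now gives $u^{1-q}/(1-q)=V$. $\blacksquare$

\section{Further results and proofs of the main theorems}\label{sec:p}

We return to $0<q<1$ and set $\beta:=2/(1-q)$. Let $A\subset B_\rho$ be measurable and $a=2\chi_A-1$. In large domains the solutions have compact support, cf.\ \cite{CSS}. We recall a short argument.

Solve $h''=-h^q$, $h(0)=1$, $h'(0)=0$, up to the time $t_1$ at which $h^{1+q}=1/2$. Continue with $h'=-(2h^{1+q}/(1+q))^{1/2}$ until $h$ vanishes, at a finite time $t_2$. Extend $h$ by zero, and evenly. Then $h\in C^1(\R)$ and $h''=h^q$ for $|t|>t_1$. For every unit vector $e$, the function $(\rho/t_1)^\beta h(t_1x\cdot e/\rho)$ is a supersolution that is positive in $A$. By Lemma \ref{comp}, $U_q(a)$ vanishes outside $B_{\rho t_2/t_1}$. Note that $t_2/t_1$ depends continuously on $q$.

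By uniqueness, $U_q(2\chi_A-1)$ does not depend on $\Omega$ once $\Omega$ contains the closure of this ball. We call it $W_q(A)$ and regard it as a function in $C_c^1(\R^N)$. Each component of $\{W_q(A)>0\}$ meets $A$, for otherwise $W_q(A)$ would be subharmonic in that component.

\begin{lemma}[Stability]\label{stab}
Let $q_j\to q\in(0,1)$, and let $A_j$ be uniformly bounded sets with $\chi_{A_j}\to\chi_A$ in $L^1$. Then $W_{q_j}(A_j)\to W_q(A)$ uniformly. Suppose, moreover, that $K$ is compact, $K\cap\supp W_q(A)=\emptyset$ and $\liminf_j\operatorname{dist}(K,A_j)>0$. Then $W_{q_j}(A_j)$ vanishes in a fixed neighborhood of $K$ for large $j$.
\end{lemma}

\textit{Proof.} The convergence follows from Proposition \ref{max} (iii). Choose $\eta>0$ such that the $2\eta$-neighborhood of $K$ misses $\supp W_q(A)$ and, for large $j$, also $A_j$. Let $\operatorname{dist}(x,K)<\eta$. The function
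\[
y\mapsto[\beta_j(\beta_j+N-2)]^{-\frac1{1-q_j}}|y-x|^{\beta_j},\qquad\beta_j:=\frac2{1-q_j},
\]
solves $\Delta w=w^{q_j}$. It exceeds $W_{q_j}(A_j)$ on $\partial B_\eta(x)$ for large $j$, uniformly in $x$. By Lemma \ref{comp}, $W_{q_j}(A_j)(x)=0$. $\blacksquare$

\begin{lemma}[Sliding]\label{slide}
Let $A,A'$ be bounded open sets and $w:=W_q(A)$. Let $u\in C_c^1(\R^N)$ be a subsolution for the weight $2\chi_{A'}-1$, with $u<w$ on $\overline{A'}$. Then $\supp u\subset\{w>0\}$.
\end{lemma}

\textit{Proof.} There is a compact neighborhood $K$ of $\overline{A'}$ such that, for all small $y\in\R^N$, we have $u(\cdot+y)\le w$ on $K$ and $A'-y\subset K$. Outside $K$, the function $u(\cdot+y)$ is a subsolution and $w$ is a supersolution for the weight $-1$. Lemma \ref{comp}, applied in a large ball with $K$ removed, gives $u(\cdot+y)\le w$ in $\R^N$ for all small $y$. The assertion follows. $\blacksquare$
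\medskip

We now build the clusters. Let $N\geq2$, $k\geq1$ and $\ell>2$. For $j\in[k]$ and $I\subset[k]$, set
\begin{gather*}
B^j:=B_1(j\ell e_1),\qquad X^j:=\overline{B^j}\cup\{j\ell e_1+te_2:t\geq0\},\\
W_{q,I}:=W_q\Big(\bigcup_{j\in I}B^j\Big),\qquad S_{q,I}:=\supp W_{q,I}.
\end{gather*}
By Proposition \ref{max}, the sets $\{W_{q,I}>0\}$ and $S_{q,I}$ increase with $q$ and with $I$.

\begin{proposition}\label{gate}
Given $k\geq1$ and $q_0\in(0,1)$, there are $\ell>2$ and $\delta\in(0,1-q_0)$ such that, for $q_0\le q\le q_0+\delta$:
\begin{enumerate}
\item $S_{q,I}\cap X^j=\emptyset$ whenever $j\notin I$;
\item $\overline{B^j}\cup S_{q,I}\subset\{W_{q_0,[k]}>0\}$ for all $j$ and all $I\neq[k]$;
\item $S_{q,[k]}\subset\{W_{p,[k]}>0\}$ whenever $q<p<1$.
\end{enumerate}
\end{proposition}

\textit{Proof.} By uniqueness, $W_{q_0}(B_1)$ is radial. Its positivity set is connected and contains $B_1$, so it is a ball $B_R$. Hopf's lemma in $B_1$ shows that $R>1$.

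If $\ell=2R$, the balls $B_R(j\ell e_1)$ are disjoint. By uniqueness, $W_{q_0,I}$ is then a sum of translates of $W_{q_0}(B_1)$, and (i) holds for $q=q_0$. All supports under consideration stay in a fixed ball. So, by Lemma \ref{stab}, we can fix $\ell\in(2,2R)$ and then $\delta>0$ such that (i) holds.

For this $\ell$, consecutive balls $B_R(j\ell e_1)$ overlap. For $q\geq q_0$, the function $W_{q,I}$ is positive in $B_R(j\ell e_1)\supset\overline{B^j}$ whenever $j\in I$. It follows that $\{W_{q,[k]}>0\}$ is connected.

(ii) Let $\emptyset\neq I\neq[k]$, $u:=W_{q_0,I}$ and $w:=W_{q_0,[k]}\geq u$. In $\{u>0\}$ we have
\begin{equation}
-\Delta(w-u)+q_0u^{q_0-1}(w-u)\geq0.\label{smp}
\end{equation}
Suppose that $u=w$ at a point of a component $G$ of $\{u>0\}$. Then $u=w$ in $G$, by the strong maximum principle. Thus $w=0$ on $\partial G$, and $G=\{w>0\}$ by connectedness. This contradicts (i) for $j\notin I$. So $u<w$ in $\{u>0\}$, and Lemma \ref{slide} gives $S_{q_0,I}\subset\{w>0\}$. By Lemma \ref{stab}, this inclusion persists for $S_{q,I}$ if we decrease $\delta$.

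(iii) Let $v:=W_{q,[k]}^{1-q}/(1-q)$. By Proposition \ref{max}, $u:=[(1-p)v]^{1/(1-p)}$ is a subsolution for the exponent $p$, and $u\le w:=W_{p,[k]}$. So \eqref{smp} holds with $p$ in place of $q_0$. If $u=w$ at a point of $\{v>0\}$, then $u=w$ throughout this set. There we get $F_p(v)=F_q(v)$, that is, $\nabla v=0$, which is impossible. Hence $u<w$ in $\{v>0\}$, and Lemma \ref{slide} applies. $\blacksquare$

\begin{proposition}\label{real}
Let $N\geq3$, and let $\delta$ be the least of the numbers given by Proposition \ref{gate} for $1\le k\le n$. For any $\cF_l$ and $q_l$ as in Theorem \ref{t3} (i), there is a smooth open set $A\Subset\Omega$ with $n$ components such that $\cF_{q_l}(2\chi_A-1)=\cF_l$ for all $l$.
\end{proposition}

\textit{Proof.} \textit{Step 1: a ray for each level.} Fix $k\le n$ and $l\le m$. Let $C$ be the union of the $\overline{B^j}$, of the $S_{q_m,I}$ with $I\neq[k]$ and, if $l\geq2$, of $S_{q_{l-1},[k]}$. By Proposition \ref{gate}, $C$ is a compact subset of $\{W_{q_l,[k]}>0\}$. Take $s$ slightly larger than $\max\{t:te_1\in C\}$, so that $W_{q_l,[k]}(se_1)>0$. The ray $Y:=\{te_1:t\geq s\}$ misses $C$ and every $X^j$. For $I\subset[k]$ and $l'\le m$ we thus have
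\begin{equation}
\begin{cases}
W_{q_{l'},I}(se_1)>0 & \text{if }I=[k]\text{ and }l'\geq l,\\
S_{q_{l'},I}\cap Y=\emptyset & \text{otherwise.}
\end{cases}\label{fire}
\end{equation}
Enclose $S_{q_m,[k]}$ in an open ball, and keep only the parts of $X^1,\dots,X^k,Y$ that lie in its closure. We call this configuration a \textit{gate} of size $k$ and level $l$. Its $k+1$ pieces are disjoint, compact and connected, and each meets the enclosing sphere at one point.

\textit{Step 2: rules.} A \textit{rule} is a triple $(J,i,l)$, with $\emptyset\neq J\subset[n]$, $i\in[n]\setminus J$ and $l\le m$, such that every member of $\cF_l$ containing $J$ also contains $i$. For $K\subset[n]$,
\begin{equation}
K\notin\cF_{l'}\iff\text{some rule }(J,i,l)\text{ has }J\subset K,\ i\notin K,\ l\le l'.\label{rule}
\end{equation}
Indeed, such a rule shows that $K\notin\cF_l\supset\cF_{l'}$. Conversely, let $K\notin\cF_{l'}$. Then $K\neq\emptyset$, and the least member of $\cF_{l'}$ containing $K$ has an element $i\notin K$. So $(K,i,l')$ is a rule.

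\textit{Step 3: joining the gates.} For each rule $(J,i,l)$ we place a translate of the gate of size $|J|$ and level $l$, in such a way that the closed enclosing balls are disjoint. We label its pieces $X^j$ bijectively by the elements of $J$, and its piece $Y$ by $i$.

Since $N\geq3$, the exterior of these balls remains connected when finitely many polygonal arcs are removed. So we can successively join all pieces with the same label by polygonal arcs in this exterior, keeping different labels apart. We obtain disjoint compact connected sets $\Gamma_1,\dots,\Gamma_n$. If the label $i$ is not used, we let $\Gamma_i$ be a point of the exterior. Each $\Gamma_i$ is the union of a null set and of the unit balls labeled $i$.

Let $A_i^\varepsilon$ be a smooth connected open set that contains $\Gamma_i$ and lies in its $\varepsilon$-neighborhood. For small $\varepsilon$ these sets have disjoint closures. Put $A_K^\varepsilon:=\bigcup_{i\in K}A_i^\varepsilon$, $A:=A^\varepsilon_{[n]}$ and $a:=2\chi_A-1$. All the functions $W_{q_l}(A_K^\varepsilon)$ are supported in a fixed closed ball. Translations and the scaling $u\mapsto\lambda^{-\beta}u(\lambda\,\cdot)$ preserve both the class of weights and admissibility. So we may assume that $\Omega$ contains this ball.

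\textit{Step 4: the admissible sets.} Fix $K\subset[n]$ and $l'\le m$, and let $q:=q_{l'}$. As $\varepsilon\to0$, the set $A_K^\varepsilon$ converges in measure to the union $A_K^0$ of the unit balls with labels in $K$. By uniqueness, $W_q(A_K^0)$ is a sum over the gates of translates of $W_{q,I}$, where $I$ indexes the balls of the gate with labels in $K$.

Suppose $K\in\cF_{l'}$, and let $i\notin K$. The support of $W_q(A_K^0)$ misses the pieces $X^j$ labeled $i$, by Proposition \ref{gate} (i). It misses the pieces $Y$ labeled $i$, by \eqref{fire} and \eqref{rule}. It also lies inside the open enclosing balls, so it misses $\Gamma_i$. By Lemma \ref{stab}, $W_q(A_K^\varepsilon)$ vanishes on $A_i^\varepsilon$ for small $\varepsilon$. As this holds for all $i\notin K$, the function $W_q(A_K^\varepsilon)$ solves $(P_{a,q})$, and $K\in\cF_q(a)$.

Suppose $K\notin\cF_{l'}$. By \eqref{rule} and \eqref{fire}, $W_q(A_K^0)(y)>0$ for some $y\in\Gamma_i$ with $i\notin K$. Then $W_q(A_K^\varepsilon)(y)>0$ for small $\varepsilon$. Any solution of $(P_{a,q})$ that is positive in $A_K^\varepsilon$ is a supersolution for the weight $2\chi_{A_K^\varepsilon}-1$. By Lemma \ref{comp}, it is positive at $y\in A_i^\varepsilon$. Hence $K\notin\cF_q(a)$.

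There are finitely many pairs $(K,l')$, so one $\varepsilon$ serves for all of them. $\blacksquare$
\medskip

In low dimensions we use the van Kampen--Flores theorem \cite[Theorem 5.1.1]{Ma}. It states that, under any continuous map from the complete graph $K_5$ to $\R^2$, the images of some two edges without a common vertex intersect.

\begin{proposition}\label{plane}
Identify $[15]$ with the set of vertices and edges of $K_5$. Let $\cF$ be the closure family of all subsets that contain, with any vertex, the four edges at that vertex. If $N\le2$, then $\cF_q(a)\neq\cF$ for all $a$ and $q$.
\end{proposition}

\textit{Proof.} Assume that $\cF_q(a)=\cF$, and denote the components of $\Omega^+$ by $A_i$ and $A_{ij}$. For a set $I$ of vertices, let $u_I$ be the solution that corresponds to $I$ together with all edges meeting $I$. Fix an edge $ij$, let $C$ be the set of the other three vertices, and put
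\[
O_{ij}:=\{u_{\{i,j\}}>u_C\}.
\]
This open set contains $A_i$, $A_j$ and $A_{ij}$. We claim that they lie in the same component of $O_{ij}$.

Let $E:=A_i\cup\bigcup_{k\in C}A_{ik}$ and $u:=U_q(a_E)$. By Proposition \ref{max}, $u_{\{i\}}=U_q(a_{E\cup A_{ij}})$ and $u\le u_{\{i\}}\le u_{\{i,j\}}$. If $u$ vanished in $A_{ij}$, it would vanish in $\Omega^+\setminus E$, and $E$ would be admissible. Since this is not the case, some component $G$ of $\{u>u_C\}$ meets $A_{ij}$. Now $u_C$ is a supersolution for the weight $a_E$, and it is positive in $E\setminus A_i$. If $G$ missed $A_i$, Lemma \ref{comp} would give $u\le u_C$ in $G$, which is absurd. So $G\subset O_{ij}$ joins $A_{ij}$ to $A_i$. Exchanging $i$ and $j$ proves the claim.

Pick $x_i\in A_i$, and join $x_i$ to $x_j$ by a path in $O_{ij}$. If the edges $ij$ and $kl$ have no common vertex, then $u_{\{i,j\}}>u_C\geq u_{\{k,l\}}$ in $O_{ij}$, while $u_{\{k,l\}}>u_{\{i,j\}}$ in $O_{kl}$. So the corresponding paths are disjoint, contradicting the van Kampen--Flores theorem. $\blacksquare$
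\medskip

It remains to assemble these results.
\medskip

\textit{Proof of Theorem \ref{t1}.} Item (i) follows from Proposition \ref{max} (i) and Proposition \ref{sup} with $\mu=\delta_x$. In (ii), necessity and maximality follow from Lemma \ref{easy}, and sufficiency from Proposition \ref{inf}. $\blacksquare$
\medskip

\textit{Proof of Corollary \ref{cor}.} (i) Since $\cT_q(w)$ is nonincreasing in $q$, the set $\cH_q(\delta_x)$ increases with $q\in(0,1)$ and decreases with $q\in(-\infty,0)$. Set $V_0(a):=\cS(a)$. In view of \eqref{order}, $V_q(a)$ is nondecreasing in $q\in(-\infty,1)$. Theorem \ref{t1} and Proposition \ref{max} (iv) then give $q_*$. Let $\Lambda$ be the right-hand side of the stated formula, and let $0<q<1$. By Theorem \ref{t1} (i), there is a positive solution if $\kappa(q)>\Lambda$, and there is none if $\kappa(q)<\Lambda$. The formula follows.

(ii) The map $a\mapsto V_q(a)(x)$ is positively homogeneous. For $0<q<1$ it is nonnegative, subadditive and continuous. For $q<0$ it is superadditive.

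(iii) Since $1\in\cH_q(0)$, the number $\lambda^*$ is finite. For $\lambda>\lambda^*$ we apply \eqref{minf}. Next, $\cH_q(\delta_x)\subset\cH_q(0)$, so $V_q(a_1-\lambda^*a_2)\geq0$. For $\lambda<\lambda^*$, superadditivity gives $V_q(a_1-\lambda a_2)\geq(\lambda^*-\lambda)V_q(a_2)$. For small $t>0$, the function $t\cS(a_2)$ satisfies the hypotheses of Lemma \ref{easy} with weight $a_2$. Thus $V_q(a_2)$ has a positive lower bound on compact sets, and Theorem \ref{t1} (ii) applies. $\blacksquare$
\medskip

\textit{Proof of Theorem \ref{t2}.} A solution $u$ with $\{u>0\}\cap\Omega^+=E$ also solves $(P_{a_E,q})$, and it is positive a.e.\ in $\{a_E>0\}$. So $u=U_q(a_E)$. Conversely, $U_q(a_E)$ solves $(P_{a,q})$ if it vanishes a.e.\ in $\Omega^+\setminus E$. Therefore
\begin{equation}
E\text{ is $q$-admissible}\iff U_q(a_E)=0\ \text{ a.e.\ in }\Omega^+\setminus E.\label{adm}
\end{equation}
Now (i) follows from Proposition \ref{sup} and the monotonicity of $U_q$ in the weight. By Proposition \ref{max} (ii) and (iii), the condition in \eqref{adm} passes to smaller exponents and to limits in $(0,1)$, and the curves are continuous. This gives (ii).

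The sets $\emptyset$ and $\Omega^+$ are always admissible. For any other $E$, Proposition \ref{max} (iv) applied to $a_E$ gives $q_E<1$. Finally, $U_q(a_{E\cap E'})\le\min\{U_q(a_E),U_q(a_{E'})\}$, so $E\cap E'$ is admissible whenever $E$ and $E'$ are. $\blacksquare$
\medskip

\textit{Proof of Theorem \ref{t3}.} In view of Propositions \ref{real} and \ref{plane}, only the assertion on lattices remains. Let $L$ be a finite lattice with least element $0$ and at least two elements. The map $x\mapsto\{y\in L\setminus\{0\}:y\le x\}$ is an order isomorphism onto a closure family on $L\setminus\{0\}$. We apply Proposition \ref{real} with $m=1$ and $q_1=q_0=q$, and then Theorem \ref{t2} (i). $\blacksquare$

\end{document}
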